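# Collisionally stable field-linked tetramers with a saturated bond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field-linked tetramers have been assembled at 134 nK and observed to live for 8 ms [1]. Cooling them to degeneracy requires that they also survive collisions with each other. Calculations with pair potentials predict a hexamer bound by more than twice the tetramer energy [6], which makes these collisions reactive. Here we show that a static electric field added to the circular microwave can saturate the field-linked bond. We derive an exact upper bound, linear in $N$, on the binding energy of $N$ molecules, with all nonadditive forces included. For weak dressing and heavy molecules the tetramer attains this bound. The hexamer-to-tetramer ratio of binding energies is then at most $3/2$, whereas it exceeds $4.7$ without the static field. We give an explicit parameter set at which the reactive channel is closed, for bosons and fermions alike. Finally, we prove that in the saturated regime two colliding tetramers stay intact for times that grow faster than any power of the molecular mass, with all dressed channels and short-range loss included.

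## Introduction

Two polar molecules in an external field can bind in a well far outside the range of chemical forces [2]. Chen et al. populated such a field-linked (FL) state by electroassociation of NaK dimers [1], a process proposed independently in Ref. [3]. They saw no notable collisional loss within the tetramer lifetime, and suggested evaporating longer-lived tetramers at circular polarization. Predissociation lifetimes of 10 s have since been predicted for more polar species [4,5].

On such timescales one has to consider the reaction

$$\text{tetramer}+\text{tetramer}\to\text{hexamer}+\text{dimer}.\tag{1}$$

It is exothermic if $B_3>2B_2$, where $B_N$ is the binding energy of $N$ dimers. With pair potentials and elliptical polarization, Shi, Wang and Cui found $B_3$ near or above $2B_2$ [6,7]. Dressed molecules also have many-body forces [8–10], and at circular polarization these deepen the three-molecule well further [9]. Pauli blocking protects weakly bound pairs in two-component Fermi gases [11]. We know of no earlier mechanism that closes channel (1) for well-bound tetramers of identical molecules.

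Here we provide one. We use the field configuration that Gorshkov et al. introduced to cancel the dipolar interaction of free molecules [12], but operate it where the cancellation occurs inside the tetramer. The results are analytical and concern the model defined below.

## Field-linked tetramers in a static field

A static field along $z$ shifts the rotational state $|1,0\rangle$ out of resonance. As in Ref. [12], we keep the Stark states $|g\rangle$ and $|\pm\rangle$ that connect to $|0,0\rangle$ and $|1,\pm1\rangle$, and make the rotating-wave approximation. The static dipole moments are $\mu_g$ and $\mu_e$, and the transition moment is $d_t$. A circular microwave with Rabi frequency $\Omega$ and blue detuning $\Delta$ couples $|g\rangle$ to $|+\rangle$.

We measure energy in $\hbar\Delta$ and length in $r_c=(d_t^2/4\pi\epsilon_0\hbar\Delta)^{1/3}$. For dimers of mass $M$ there are four parameters,

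$$a=\frac{\Omega}{2\Delta},\qquad S=\frac{\mu_g^2}{d_t^2},\qquad \kappa=\frac{\mu_e}{\mu_g}\in[0,1],\qquad \Lambda=r_c\sqrt{\frac{M\Delta}{\hbar}} .$$

Let $b_\pm=|g\rangle\langle\pm|$, $n=1-|g\rangle\langle g|$ and $m=1-(1-\kappa)n$. The internal Hamiltonian of $N$ molecules is

$$W=\sum_i h_i+\sum_{i<j}\Big\{\tau_{ij}v_{ij}+\big[\sigma_{ij}(b_{i-}^\dagger b_{j+}+b_{j-}^\dagger b_{i+})+\text{h.c.}\big]\Big\},\tag{2}$$

$$h=-n+a(b_++b_+^\dagger)-E_+,\qquad v_{ij}=\sum_{q=\pm}(b_{iq}^\dagger b_{jq}+\text{h.c.})-2Sm_im_j .$$

The constant $E_+=(\sqrt{1+4a^2}-1)/2$ puts the highest dressed state at zero energy. For a pair with relative coordinates $(r,\theta,\phi)$,

$$t=r^{-3},\qquad \tau=t\,(1-\tfrac32\sin^2\theta),\qquad \sigma=\tfrac32\,t\sin^2\theta\,e^{2i\phi}.$$

The shielded surface $U_N$ is the largest eigenvalue of the $3^N\times3^N$ matrix $W$. We define $-B_N$ as the bottom of the spectrum of $-\sum_i\nabla_i^2/2\Lambda^2+U_N$, for either statistics.

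## Binding energies

Because $U_N$ is the *largest* eigenvalue, every internal trial state bounds it from *below*. Take a permutation-symmetric state built from $|g\rangle$ and $|+\rangle$. The $\sigma$ terms have zero expectation, so

$$\langle W\rangle=N\langle h_1\rangle+\langle v_{12}\rangle\sum_{i<j}\tau_{ij}.$$

If $\langle v_{12}\rangle=0$, the positions drop out. Since the kinetic energy is nonnegative,

$$B_N\le-N\langle h_1\rangle\qquad\text{whenever }\langle v_{12}\rangle=0.\tag{3}$$

The simplest choice puts each molecule in the compensated state $\sqrt{1-f}\,|g\rangle+\sqrt f\,|+\rangle$. Here $f$ is the smaller root of $f(1-f)=S[1-(1-\kappa)f]^2$, which exists for $4S\kappa\le1$. For every $N$ and every configuration,

$$U_N\ge-Nw,\qquad B_N\le Nw,\qquad w=E_++f-2a\sqrt{f(1-f)} .\tag{4}$$

The binding energy per molecule is thus limited to $w$, however many neighbours each molecule has.

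A single partner can supply all of this energy. Fix $x\in(0,1)$ and set $a=(1-x)\sqrt S$. For small $S$ and large $\Lambda\sqrt S$ we find $B_2\ge2w(1-\varepsilon)$ (Methods). Hence

$$\frac{B_N}{B_2}\le\frac{N}{2(1-\varepsilon)}\quad\text{for all }N,\qquad \varepsilon=C\Big(S+\frac1{\Lambda\sqrt S}\Big),\tag{5}$$

where $C$ depends only on $x$ and $\kappa$. The factor $N/2$ is optimal, since separated tetramers give $B_N\ge NB_2/2$ for even $N$. Physically, the field of its partner drives each dimer into the compensated state, which leaves no dipolar attraction for a third molecule.

The static field is essential. In the four-level model of Ref. [1] at circular polarization, with small $a$ and sufficiently large $\Lambda$, we find (Methods)

$$B_3/B_2>4.7 .\tag{6}$$

## Conditions for collisional stability

If $B_3<2B_2$, two ground-state tetramers have no exothermic exit on the shielded surface. Reaction (1), breakup and internal excitation all require energy. By Eq. (5), this holds once $\varepsilon<1/4$.

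Closing the channel does not require weak dressing. Consider

$$S=0.5,\qquad\kappa=0.35,\qquad\Omega=0.4\,\Delta.\tag{7}$$

These values of $S$ and $\kappa$ are close to those of a rigid rotor with dipole moment $d_0$ and rotational constant $B_{\rm rot}$ in a field of $1.4B_{\rm rot}/d_0$, where $d_t^2\approx0.30\,d_0^2$. An entangled state in Eq. (3) and a variational tetramer wave function give (Methods)

$$B_3\le0.6527,\qquad B_2\ge0.3546-74.4/\Lambda^2 .\tag{8}$$

Reaction (1) is therefore closed for all $\Lambda\ge52$. This condition is sufficient but conservative, because it discards the whole zero-point energy of the hexamer.

At $\Delta=2\pi\times50$ MHz, the calculated dipole moments of FrAg (9.2 D) and CsAg (9.75 D) [13] give $\Lambda\approx54$ and $48$. NaK has $\Lambda\approx10$ and is not covered.

## Lifetime of colliding tetramers

Energetics on one surface do not exclude transitions to lower dressed states. These could become fast if a collision narrowed the gap below $U_4$, a concern raised in Ref. [9]. In the regime of Eq. (5), saturation prevents this.

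Fix a small $\delta>0$. Call four molecules *intact* if they form two pairs whose bond vectors lie within $\delta$ of $\pm x^{-1/3}\hat z$, with all other distances larger than $1/\delta$. There is an $\eta>0$ such that, for all sufficiently small $S$ (Methods),

$$U_4\le-4w(1-\eta)\ \Longrightarrow\ \text{the configuration is intact and the gap is at least }\tfrac12(1-x).\tag{9}$$

Now evolve the four molecules with all 81 coupled channels of Eq. (2). Wherever two molecules are closer than $1/2$, replace $W$ by any bounded matrix potential, which may be absorbing. Let $P(T)$ be the probability of finding them intact and on the shielded surface at time $T$. For every integer $k$ (Methods),

$$P(T)\ge P_0-C_k\Big(\frac1\Lambda+\frac{T\Delta}{\Lambda^k}\Big).\tag{10}$$

The constant $C_k$ is independent of $\Lambda$ and $T$. The quantity $P_0$ is the initial phase-space weight in the energy window of Eq. (9), defined precisely in Methods. For two distant ground-state tetramers with collision energy below $\eta w$, it tends to one as $\Lambda\to\infty$. Equation (10) bounds predissociation, collision-induced transitions and short-range loss together.

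## Discussion

These tetramers are continuously connected to a gas with no bound states. When the free dressed state is itself compensated, $w=0$, and Eq. (4) excludes bound states of every size. This extends the known two-body behaviour [12,14], and the positivity of the second-order energy noted in Ref. [10], to all orders and all $N$. Raising the detuning from this point pulls the tetramer below threshold, as electroassociation requires.

The results have three limitations. First, Eq. (10) is asymptotic. It gives no lifetime in seconds to compare with Refs. [1,4], and we have not bounded predissociation at the parameters (7). Second, for the silver species the neglected Stark level lies only a few times $\hbar\Delta$ away. A prediction for a particular molecule must include it, along with van der Waals and nonadiabatic corrections. Third, three tetramers may still recombine into larger clusters, as atoms do in a condensate. For any number of tetramers, Eqs. (4) and (5) limit the energy released to $\varepsilon w$ per dimer.

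## Conclusion

We have shown that the FL bond can be saturated, so that in the limit no cluster is bound more strongly per molecule than the tetramer. This closes the reaction between two tetramers and keeps them shielded while they collide. Collisional stability, which Ref. [1] inferred on the millisecond scale, follows in this regime from the Hamiltonian.

## References

1. X.-Y. Chen et al., Nature **626**, 283 (2024); arXiv:2306.00962.
2. A. V. Avdeenkov and J. L. Bohn, Phys. Rev. Lett. **90**, 043006 (2003).
3. G. Quéméner, J. L. Bohn and J. F. E. Croft, arXiv:2304.09525.
4. F. Deng et al., arXiv:2405.13645.
5. A. Schindewolf et al., arXiv:2512.14511.
6. T. Shi, H. Wang and X. Cui, Phys. Rev. Lett. **136**, 043402 (2026).
7. H. Wang, T. Shi and X. Cui, arXiv:2511.09856.
8. H. P. Büchler, A. Micheli and P. Zoller, Nat. Phys. **3**, 726 (2007).
9. F. Prieschl, A. Schindewolf and R. E. Zillich, arXiv:2609.01940.
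10. H. Yang and T. Karman, arXiv:2610.41003.
11. D. S. Petrov, C. Salomon and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).
12. A. V. Gorshkov et al., Phys. Rev. Lett. **101**, 073201 (2008).
13. M. Śmiałkowski and M. Tomza, Phys. Rev. A **103**, 022802 (2021).
14. T. Karman et al., PRX Quantum **6**, 020358 (2025).
15. G. Panati, H. Spohn and S. Teufel, Adv. Theor. Math. Phys. **7**, 145 (2003).
16. M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Chs. 7 and 8.

## Methods

Throughout, $s=|\sigma|=t-\tau$. The relative motion of a pair is governed by $-\nabla^2/\Lambda^2+U_2$.

### Tetramer at weak dressing

With $a=(1-x)\sqrt S$ we have $f=S+O(S^2)$ and $E_+=a^2+O(S^2)$. Thus $w=Sx^2+O(S^2)$.

At $S=0$, a pair with $(\tau,s)=(x,0)$ has eigenvalues $0$, $-1\pm x$ and $-2$. The top one is simple, so perturbation theory applies uniformly in a neighbourhood of this point. The spectrum is even in $a$, and second order gives

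$$\begin{aligned}U_2&=-2S\tau+\frac{2a^2(1-\tau)}{(1-\tau)^2-s^2}-2a^2+O(S^2)\\&=-2w+\frac{2S(\tau-x)^2}{1-\tau}+O(Ss^2)+O(S^2).\end{aligned}$$

Take a smooth trial function supported within a distance $\ell$ of $x^{-1/3}\hat z$, and symmetrize or antisymmetrize it under $\mathbf r\to-\mathbf r$. Its energy is $-2w+O(S\ell^2+\Lambda^{-2}\ell^{-2}+S^2)$. Choosing $\ell^2=1/(\Lambda\sqrt S)$ and using Eq. (4) proves Eq. (5).

### Hexamer bound at finite dressing

At the parameters (7), the symmetric three-molecule states with $0,1,2,3$ molecules in $|+\rangle$ have

$$\langle v_{12}\rangle=-1,\quad0.1,\quad0.3925,\quad-0.1225,$$

and $v_{12}$ does not connect them. Superpose them with amplitudes $(c,\,1,\,0.45,\,0.06)$, where $c>0$ and $c^2=0.17904025$. Then $\langle v_{12}\rangle=0$ exactly, and Eq. (3) gives

$$B_3\le3E_++\frac{1.4158-0.4\,(\sqrt3\,c+0.9+0.027\sqrt3)}{1.38514025}<0.11555+0.53709<0.6527 .$$

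### Tetramer bound at finite dressing

We first bound $U_2$ everywhere. Drop the constant $-2E_+$ from $W$ and choose the phase of $|-\rangle$ so that $\sigma=s$. The exchange-symmetric states with zero, one and two excitations have diagonal energies

$$D_0=-\tau,\qquad D_1=-1+0.65\tau,\qquad D_2=-2-0.1225\tau .$$

The state $|g+\rangle$ couples to $|gg\rangle$ and $|{+}{+}\rangle$ with strength $\gamma=\sqrt2a$, where $\gamma^2=0.08$, and to $|g-\rangle$ with strength $s$. The state $|g-\rangle$ couples to $|{+}{-}\rangle$ with strength $a$. The state $|{-}{-}\rangle$ is decoupled.

Let $E$ be the top eigenvalue in this sector. A superposition of $|gg\rangle$ and $|g+\rangle$ with probabilities $0.7725/1.65$ and $0.8775/1.65$ shows that $E-D_2\ge1.75$ for all $\tau$. Eliminating the doubly excited states therefore raises each singly excited level by at most $0.08/1.75<0.046$.

Hence $E\le D_1'+y$, where $D_1'=D_1+0.046$ and $D_1'+y$ is the top eigenvalue of

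$$\begin{pmatrix}D_0&\gamma&0\\ \gamma&D_1'&s\\0&s&D_1'\end{pmatrix}.$$

Put $p=D_1'-D_0=1.65\tau-0.954$ and $z=\sqrt{p^2/4+\gamma^2}$. The secular equation is

$$y(y+p)=\gamma^2+s^2(1+p/y),$$

and the upper $2\times2$ block gives $y\ge z-p/2>0$. For $p>0$, the inequality $pz\le p^2+z^2/4$ yields

$$1+\frac py\le1+\frac{p(z+p/2)}{\gamma^2}\le\frac54+20p^2 .$$

The final bound holds trivially for $p\le0$. Solving for $y$ and restoring the constant,

$$U_2\le-2E_+-0.477-0.175\,\tau+\sqrt{0.08+\tfrac14p^2+s^2\big(\tfrac54+20p^2\big)} .\tag{11}$$

The antisymmetric sector also obeys Eq. (11). For $\tau\ge0$, all off-diagonal elements of $W$ in the product basis are nonnegative, so there is a symmetric top eigenvector. For $\tau<0$ we have $s\ge3|\tau|$, and Gershgorin's theorem bounds the antisymmetric eigenvalues by $-2E_+-0.8+1.45s$. There $|p|>0.954$, so the right side of Eq. (11) exceeds $-2E_+-0.477+4s$.

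As trial function we take

$$\psi\propto r^{-1}\sqrt{\rho(r)}\,|\cos\theta|^{40},$$

multiplied by $\operatorname{sgn}(\cos\theta)$ for fermions. The radial density $\rho$ makes $t$ log-normal, with $\langle t\rangle=0.66$ and $\operatorname{Var}(\ln t)=\ln1.04$. With $u=\frac32\sin^2\theta$, the variables $t$ and $u$ are independent, $s=tu$, $\tau=t(1-u)$, and

$$\langle t^j\rangle=0.66^j\,1.04^{j(j-1)/2},\qquad\langle u^j\rangle=\frac{3^j\,j!}{83\cdot85\cdots(81+2j)} .$$

These moments give

$$\langle\tau\rangle>0.63614,\quad\langle p^2\rangle<0.0548,\quad\langle s^2\rangle<1.156\times10^{-3},\quad\langle s^2p^2\rangle<7.0\times10^{-5}.$$

Since the square root is concave,

$$\langle U_2\rangle<-0.07703-0.477-0.11132+\sqrt{0.096545}<-0.3546 .$$

The radial and angular kinetic energies add up to

$$\frac{\langle t^{2/3}\rangle}{\Lambda^2}\Big[\frac14\Big(1+\frac9{\ln1.04}\Big)+\frac{3200}{79}\Big]<\frac{74.4}{\Lambda^2},$$

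where we used $\langle t^{2/3}\rangle\le0.66^{2/3}$. This proves Eq. (8). For $\Lambda\ge52$ it gives $2B_2>0.654>B_3$.

### Accessible configurations of four molecules

Suppose the geometric part of Eq. (9) fails. Then there are non-intact configurations along a sequence $S\to0$ with $\limsup U_4/S\le-4x^2$.

Let $t_{\max}$ belong to the closest pair. Share one excitation symmetrically within that pair, polarized perpendicular to both $z$ and the bond. This trial state gives

$$U_4\ge-1+(1-12S)\,t_{\max}-4E_+,$$

so $t_{\max}$ stays bounded. Along a subsequence, each relative position then either diverges or converges to a nonzero vector. The molecules split into clusters, and all $\tau_{ij}$ and $\sigma_{ij}$ converge.

Now use product states with factors proportional to $|g\rangle+\sqrt S\,(y_{i+}|+\rangle+y_{i-}|-\rangle)$, for fixed $y_i\in\mathbb C^2$. Then $\langle W\rangle/S$ tends to

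$$Q=-\sum_i\big(|y_{i+}-1+x|^2+|y_{i-}|^2\big)+2\,\mathrm{Re}\sum_{i<j}\big[\tau_{ij}(y_i^\dagger y_j-1)+\sigma_{ij}(\bar y_{i-}y_{j+}+\bar y_{j-}y_{i+})\big].$$

Because $\langle W\rangle\le U_4$, we have $Q\le-4x^2$ for all $y_i$. Equality holds at $y_i=(1,0)$, so $Q$ is stationary there:

$$\sum_{j\ne i}\tau_{ij}=x,\qquad\sum_{j\ne i}\sigma_{ij}=0\qquad\text{for every }i.\tag{12}$$

The first condition excludes isolated molecules. Project any cluster onto the plane perpendicular to $z$, with complex coordinates $\zeta_i$. Each $\sigma_{ij}$ is a positive multiple of $(\zeta_j-\zeta_i)^2$.

Suppose the $\zeta_i$ do not all coincide. Their convex hull has at most four vertices, so its smallest angle, at a vertex $i$, is at most $90^\circ$ (zero for a segment). Rotate the bisector of this angle onto the real axis. Then $\mathrm{Re}\,\sigma_{ij}\ge0$ for all $j$. If the angle is below $90^\circ$, any other vertex gives a strictly positive term. If it equals $90^\circ$, the hull is a rectangle and the opposite corner gives a strictly positive term. Both cases contradict Eq. (12).

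Each cluster therefore lies on a line parallel to $z$. Number its members in order. With three or more members,

$$\sum_{j\neq2}\tau_{2j}-\sum_{j\neq1}\tau_{1j}=\sum_{j\ge3}(t_{2j}-t_{1j})>0,$$

which again contradicts Eq. (12). The limit thus consists of two infinitely separated axial pairs with $t=x$. The configurations are eventually intact, contrary to assumption.

At $S=0$, two separated axial pairs have gap $1-x$. By continuity, for small $\delta$ and $S$ the gap is at least $(1-x)/2$ on all intact configurations. This proves Eq. (9). We choose $\eta$ so that the statement also holds with $\delta/2$ in place of $\delta$.

### Coupled-channel dynamics

We use Weyl quantization with small parameter $1/\Lambda$ and Moyal product $\#$. The symbol of the Hamiltonian is $H=\mathbf P^2/2+W$. Let $\mathcal E=\mathbf P^2/2+U_4$, and let $\pi_0$ project onto the top eigenvector of $W$.

Choose a smooth, compactly supported function $0\le F\le1$ that equals one on $[-4w,-4w(1-\eta/2)]$ and vanishes above $-4w(1-\eta)$. We define $P_0$ as the initial expectation of the quantized symbol $F(\mathcal E)\pi_0$. As $\Lambda\to\infty$, the tetramer ground state concentrates at zero momentum and at the minimum of $U_2$, which is $-2w[1-O(S)]$. Hence $P_0\to1$ for the initial state described after Eq. (10), provided $S$ is small.

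We use the following result [15]. For a smooth Hermitian symbol $H$ with a gapped eigenprojector $\pi_0$, there is a formal series $\pi=\sum_j\Lambda^{-j}\pi_j$ with

$$\pi\#\pi=\pi=\pi^\dagger,\qquad H\#\pi=\pi\#H .$$

Its terms are built locally from derivatives of $H$ and the reduced resolvent. By Eq. (9), it applies on the intact configurations, with uniform bounds for bounded $\mathbf P$.

The series

$$K=\pi\#H\#\pi+(1-\pi)\#\mathcal E\#(1-\pi)$$

commutes with $\pi$ and has the scalar leading term $\mathcal E$. In the symbolic functional calculus [16], each order of $F^\#(K)$ is a finite sum of terms containing $F$ or one of its derivatives, evaluated at $\mathcal E$. So $A=\pi\#F^\#(K)$ is Hermitian and supported where $\mathcal E\le-4w(1-\eta)$. It commutes with $H$ to all orders, because $H\#\pi=K\#\pi$.

Truncate $A$ at order $\Lambda^{-k}$ and quantize it. Multiply on both sides by a smooth position cutoff $0\le\chi\le1$, supported on the intact configurations and equal to one near the support of $A$. By the composition and $L^2$-boundedness theorems [16], the resulting operator satisfies

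$$\|[\hat H,\hat A]\|=O(\Lambda^{-k}),\qquad\|\hat A\|\le1+O(\Lambda^{-1}),\qquad\hat A=\chi\pi_0\,\hat A\,\pi_0\chi+O(\Lambda^{-1}).$$

The short-range modification of $W$ vanishes on the support of $\chi$, and the evolution does not increase the norm. Therefore $|d\langle\hat A\rangle/dT|=O(\Delta\,\Lambda^{-k})$. Initially $\langle\hat A\rangle=P_0+O(\Lambda^{-1})$. At time $T$, the last two relations give $\langle\hat A\rangle\le P(T)+O(\Lambda^{-1})$. This proves Eq. (10).

### Circular polarization without a static field

In the model of Ref. [1], $S=0$ and all three excited states are degenerate. A single excitation hops with the matrix $G$ whose blocks are $G_{ij}=t_{ij}(1-3\hat r_{ij}\hat r_{ij}^T)$. Let $e$ hold the circular polarization vector on each molecule. If $\|G\|<1$, second-order perturbation theory gives

$$U_N=a^2\big[e^\dagger(1-G)^{-1}e-N\big]+O(a^4).$$

Consider an equilateral triangle in the polarization plane with $t=1/5$, for which $\|G\|\le4/5$. The uniform $|+\rangle$ mode has diagonal element $-t$ in $G$. It couples with strength $3t/2$ to a single $|-\rangle$ mode, whose amplitude is $e^{2i\phi_j}$ at the vertex with azimuth $\phi_j$ and whose diagonal element is $t/2$. Hence

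$$\frac{U_3}{a^2}\to\frac3{1+t-\dfrac{9t^2/4}{1-t/2}}-3=-\frac3{11}.$$

For a pair, the one-excitation trial state again shows that $t$ is bounded where $U_2\le0$. Along any convergent sequence of such configurations with $a\to0$, we optimize product states with excitation amplitudes of order $a$. For $t\ge1$ the resulting lower bound on $U_2/a^2$ is infinite. For $t<1$, with $q=\frac12\sin^2\theta\le\frac12$, it is

$$\frac{2q}{1+2t}+\frac{2(1-q)}{1-t}-2\ \ge\ \frac1{1+2t}+\frac2{2-2t}-2\ \ge\ -\frac{3-2\sqrt2}{3},$$

where the last step is the Cauchy–Schwarz inequality.

As $\Lambda\to\infty$, localized trial functions give $B_N\to-\inf U_N$ for both statistics. Letting $a\to0$ afterwards, the ratio $B_3/B_2$ is asymptotically at least $9(3+2\sqrt2)/11>4.7$, which proves Eq. (6).
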